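# Expressive curves: classification, universality and recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Shustin characterized expressive plane curves under two hypotheses: all components are real, and the curve is regular at infinity. We remove the first hypothesis and allow arbitrary hyperbolic singularities. Exactly three new families of curves appear. We show that without the second hypothesis every connected divide is realized by an irreducible expressive curve. We also prove that the curves in the Fomin–Shustin theorem have no critical values at infinity, and we bound their degree in suitable coordinates. It follows that recognizing their divides, a problem posed by Fomin and Shustin, is decidable and $\exists\mathbb R$-complete.

## 1. Introduction

Let $G\in\mathbb R[x,y]$ be nonconstant and squarefree. Put $C=\{G=0\}\subset\mathbb C^2$ and $C_{\mathbb R}=C\cap\mathbb R^2$. A *region* is a bounded component of $\mathbb R^2\setminus C_{\mathbb R}$, and $\rho$ is the number of regions. A singular point is *hyperbolic* if it is real and all its local branches are real.

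An irreducible real curve is *polynomial* if it is rational with one place at infinity. It is *trigonometric* if it is rational with two conjugate places at infinity and infinitely many real points. These are the curves birationally parametrized by real polynomials and by real trigonometric polynomials, respectively [FS, Lemmas 4.7, 4.13]. Consider three conditions.

- **(a)** Every irreducible component of $C$ is real, and is polynomial or trigonometric.
- **(b)** Every singular point of $C$ is hyperbolic.
- **(c)** $C_{\mathbb R}$ is connected and has more than one point.

We call $G$ (or $C$) *weakly expressive* if (b) and (c) hold and the critical points of $G$ in $\mathbb C^2\setminus C$ consist of exactly one nondegenerate point in each region. The *expressive* curves of [FS] are the weakly expressive curves whose singularities are nodes. The wider notion is suggested in [FS, Remark 5.9].

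Let $F$ be the homogenization of $G$, let $\hat C=\{F=0\}$, and let $L^\infty$ be the line at infinity. Then $G$ is *$L^\infty$-regular* if
$$(F_x\cdot F_y)_P=\mu(\hat C,P)+(\hat C\cdot L^\infty)_P-1\qquad\text{for all }P\in\hat C\cap L^\infty. \tag{1}$$
We call $G$ *good* if $G-t$ is squarefree and $L^\infty$-regular for every $t\in\mathbb C$. By (1), the Milnor numbers at infinity of the fibres of a good polynomial do not depend on $t$. In other words, it has no critical values at infinity.

### Previous results

To my knowledge, the best known characterization is the following.

**Theorem** (Fomin–Shustin [FS, Theorem 7.17]). *Suppose all irreducible components of $C$ are real. Then $C$ is expressive and $L^\infty$-regular if and only if it is nodal and satisfies* (a)–(c).

Their Examples 7.4 and 5.11 show that the statement fails if reality or regularity is dropped. They call the divides of the curves in this theorem *regular-expressive*, and ask for a criterion deciding whether a given divide is regular-expressive [FS, Problem 15.3].

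Two other results are related. Moh [Mo] proved that an irreducible polynomial with one place at infinity has no critical values at infinity. Yoshinaga [Y] recently counted the regions of totally real arrangements of rational curves with arbitrary singularities. In particular, he obtained $\rho=\chi(\mathbb C^2\setminus C)$ when the components are polynomial and $C_{\mathbb R}$ is connected.

### New results

Call $G$ *exceptional* if, up to a real polynomial automorphism of the plane and a scalar factor, it has one of the following forms. All the polynomials involved are real.

- **I.** $p(x)\,(v(x)y-u(x))$. Here $p$ is squarefree, $u$ and $v$ are coprime, $v$ is nonconstant, and the set of roots of $v$ is the set of non-real roots of $p$.
- **II.** $x^{1+m\max(0,-\alpha)}\,p(x^\alpha w^\beta)$, with $\alpha\in\mathbb Z$ and $\beta\ge1$ coprime. Either $w=y$ and $\alpha>0$, or $w=x^ly+q(x)$ with $l\geq 1$, $\deg q<l$ and $q(0)\ne0$.
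- **III.** $xy\,p(x^\alpha y^\beta)$, with $\alpha,\beta\ge1$ coprime and distinct.

In II and III, $p$ is squarefree of degree $m\ge2$ and has no real roots.

**Theorem 1.** *Let $G$ be any nonconstant squarefree real polynomial.*

1. *$G$ is weakly expressive and $L^\infty$-regular if and only if either $C$ satisfies* (a)–(c) *or $G$ is exceptional.*
2. *$G$ is weakly expressive and good if and only if $C$ satisfies* (a)–(c).

Exceptional curves are nodal, have non-real components, and have no regions. So Theorem 1 contains the Fomin–Shustin theorem, and shows that its reality hypothesis is superfluous as soon as there is one region.

Let $\mu$ be the number of complex critical points of $G$, counted with multiplicity.

**Theorem 2.** *If $C$ satisfies* (a)–(c), *then after a real polynomial automorphism of the plane,*
$$\deg G\le\max(\mu+1,\;3\mu-3).$$

This is optimal up to a factor of 3, since $y(x-1)\cdots(x-\mu)$ has $\mu+1$ components.

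Recall that a *divide* is a generic relative immersion of finitely many intervals and circles into a disc, considered up to diffeomorphism. The divide of an expressive curve is its real locus in a large disc. Connected divides are assumed nonempty. They are encoded as plane graphs, by a rotation system and an outer face.

**Theorem 3.** *Every regular-expressive divide with $\nu$ nodes is the divide of a nodal curve of degree at most $6\nu+2$ satisfying* (a)–(c). *Deciding whether a connected divide is regular-expressive is $\exists\mathbb R$-complete, that is, polynomial-time equivalent to the existential theory of the reals.*

Finally we drop regularity. Proposition 6 gives a numerical criterion valid for all curves. The next theorem shows that connectedness is then the only restriction on the divide.

**Theorem 4.** *Every connected divide is the divide of an irreducible expressive curve. The geometric genus of this curve can be taken arbitrarily large.*

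## 2. Counting critical points

We use the standard description of the behaviour at infinity by polar curves; compare [GP]. Until the end of Lemma 5, $G$ may have complex coefficients.

After a linear change of coordinates and a scaling, both real if $G$ is real, $G$ is monic in $y$ of degree $d=\deg G$. Over the field of Puiseux series convergent near $x=\infty$, write
$$G=\prod_{i=1}^d(y-y_i),\qquad G_y=d\prod_{k=1}^{d-1}(y-z_k).$$
The degree of a series is its largest exponent, with $\deg0=-\infty$. Put $\delta_k=\deg G(x,z_k)\in\mathbb Q$. If $\delta_k=0$, let $t_k$ be the constant term of $G(x,z_k)$. Define
$$\Lambda(G)=-\sum_{k:\ \delta_k=0}\deg\big(G(x,z_k)-t_k\big)\in[0,\infty].$$
Thus $\Lambda(G)=0$ exactly when no $\delta_k$ is zero. Let $\mu^*$ count the critical points of $G$ outside $C$, with multiplicity.

**Lemma 5.**

1. *The critical set of $G$ is finite if and only if $\Lambda(G)<\infty$. In that case*
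$$\mu=\sum_k(\delta_k-1)-\Lambda(G),\qquad \mu^*=1-\chi(C)-\Lambda(G). \tag{2}$$
2. *$G$ is $L^\infty$-regular if and only if $\Lambda(G)=0$.*
3. *$G$ is good if and only if all $\delta_k$ are positive.*

*Proof.* (1) We have $G_x(x,z_k)=\frac{d}{dx}G(x,z_k)$. So $G_x$ and $G_y$ have a common factor exactly when some $G(x,z_k)$ is constant, that is, when $\Lambda=\infty$. Otherwise
$$\mu=\deg\operatorname{Res}_y(G_y,G_x)=\sum_k\deg\tfrac{d}{dx}G(x,z_k)=\sum_k(\delta_k-1)-\Lambda .$$
For $P\in C$, let $i_P$ be the intersection number of $C$ with the vertical line through $P$. Teissier's formula $(G\cdot G_y)_P=\mu(C,P)+i_P-1$ gives
$$\sum_k\delta_k=\deg\operatorname{Res}_y(G_y,G)=(\mu-\mu^*)+\sum_P(i_P-1).$$
The projection $x:C\to\mathbb C$ is finite of degree $d$, so $\sum_P(i_P-1)=d-\chi(C)$. This proves (2).

(2) By Euler's formula, the common zeros of $F_x$ and $F_y$ on $L^\infty$ lie on $\hat C$. If $\Lambda=\infty$, the left side of (1) is therefore infinite at some point. Suppose $\Lambda<\infty$. By [FS, Proposition 2.5, Lemma 2.6], the left side of (1) is always at least the right side, and the right side equals $(F\cdot F_y)_P$. By Bézout's theorem, the differences add up to
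$$\big((d-1)^2-\mu\big)-\Big(d(d-1)-\sum_k\delta_k\Big)=\Lambda .$$

(3) If all $\delta_k>0$, then $\deg(G(x,z_k)-t)>0$ for all $k$ and $t$. If some $\delta_k\le0$, then $\deg(G(x,z_k)-t)=0$ for general $t$. Now apply part 2 to $G-t$. ∎

By (2), $\Lambda$ is invariant under polynomial automorphisms. Hence so are regularity and goodness.

Now let $G$ be real, and put $e(C)=\chi(C_{\mathbb R})-\chi(C)$. Here $\chi$ is the homotopy-invariant Euler characteristic, so $\chi(\mathbb R)=1$.

**Proposition 6.** *Assume* (b) *and* (c). *If $\Lambda(G)<\infty$, then $\Lambda(G)\le e(C)$. Moreover, $G$ is weakly expressive if and only if $\Lambda(G)=e(C)$.*

*Proof.* Both conditions in the last statement imply $\Lambda<\infty$, so assume this. Since $C_{\mathbb R}$ is a connected plane graph, $\chi(C_{\mathbb R})=1-\rho$. By (2),
$$\mu^*-\rho=e(C)-\Lambda(G).$$
Every region contains an extremum of $G$. So $\mu^*\ge\rho$, with equality exactly when $G$ is weakly expressive. ∎

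This refines the count in [FS, Proposition 7.1].

Assume (b), and let $\tilde C$ be the normalization of the affine curve $C$. The spaces $C$ and $C_{\mathbb R}$ are obtained from $\tilde C$ and $\tilde C(\mathbb R)$ by the same finitely many identifications. Hence
$$e(C)=\chi(\tilde C(\mathbb R))-\chi(\tilde C),$$
which is a sum of contributions $e_K$ from the irreducible components $K$.

Call $K$ *visible* if its normalization contains a point of $\tilde C(\mathbb R)$, and *invisible* otherwise. A visible component is real. If it has genus $g$, with $r$ real places and $r'$ conjugate pairs of places at infinity, then
$$e_K=r-(2-2g-r-2r')=2(g+r+r'-1)\ge0. \tag{3}$$
Equality holds exactly when $K$ is polynomial or trigonometric.

By (b), an invisible component has no real points, is smooth, and is disjoint from all other components. It contributes
$$e_K=-\chi(K)\ge-1. \tag{4}$$
Here $e_K=-1$ exactly when $K\cong\mathbb C$, and $e_K=0$ exactly when $K\cong\mathbb C^*$.

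## 3. Curves satisfying (a)–(c) are good

**Lemma 7.** *Let $K$ be polynomial or trigonometric, and let $R\in\mathbb R[x,y]$ be not identically zero on $K$. Then $R$ tends to $0$ at no place at infinity of $K$. If $R$ has no zeros on $K$, it is constant on $K$.*

*Consequently, if $C$ satisfies* (a) *and* (c), *a real polynomial without zeros on $C$ is constant on $C$.*

*Proof.* Since $R$ is real, it has the same order at all places at infinity of $K$. Its divisor has degree zero, which gives the first two claims. The last follows because (a) and (c) make $C$ connected. ∎

A *cluster* is a set $V$ of at least two roots of $G$, of the form $\{y_j:\deg(y_j-y_i)\le s\}$. Its *radius* $s(V)$ is the largest value of $\deg(y_i-y_j)$ on $V$. Let $k(V)\ge2$ be the number of classes into which $V$ splits under the relation $\deg(y_i-y_j)<s(V)$. For any $y_i\in V$, put
$$\delta(V)=\sum_{j=1}^d\max\big(s(V),\deg(y_i-y_j)\big).$$
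Each summand is independent of the choice of $y_i$. We need the lemma of Kuo and Lu [KL], at infinity.

**Lemma 8.** *The list $\delta_1,\dots,\delta_{d-1}$ consists of the numbers $\delta(V)$, each repeated $k(V)-1$ times.*

*Proof.* For $y_i\in V$ and $s=s(V)$,
$$G(x,y_i+x^sY)=x^{\delta(V)}\big(\Pi(Y)+\text{terms of negative degree in }x\big),$$
where $\Pi$ has $k(V)$ distinct roots. Counted with multiplicity, $\Pi'$ has $k(V)-1$ roots that are not roots of $\Pi$. Differentiating in $Y$ shows that they lift to $k(V)-1$ roots $z_k$ of $G_y$ with $\delta_k=\delta(V)$.

Such a $z_k$ determines $V$, as the set of $y_j$ minimizing $\deg(z_k-y_j)$. The clusters are the internal vertices of a rooted tree with $d$ leaves, so $\sum_V(k(V)-1)=d-1$. Thus all $z_k$ are accounted for. ∎

The next statement is the main step in extending Moh's theorem. The polynomial $R$ in its proof is an approximate root in the sense of Abhyankar and Moh.

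**Proposition 9.** *If* (a) *holds, then $\delta(V)\ge0$ for every cluster $V$.*

*Proof.* First let $C$ be irreducible. Its places at infinity are the orbits of the monodromy around $x=\infty$ on the roots $y_i$. So monodromy and conjugation of coefficients together act transitively on the roots. Both preserve degrees. Hence the continuous function
$$\varphi(s)=\sum_j\max\big(s,\deg(y_i-y_j)\big)$$
does not depend on $i$.

Suppose $\delta(V)<0$. Choose $s>s(V)$ with $\varphi(s)<0$ and with $s$ different from every $\deg(y_i-y_j)$. By transitivity, the classes of roots under the relation $\deg(y_i-y_j)<s$ all have the same size $n\ge2$. Expand $y^{d/n}(G/y^d)^{1/n}$ in descending powers of $y$, and let $R$ be the polynomial part. Then $R\in\mathbb R[x,y]$ is monic in $y$ of degree $d/n<d$.

For large real $x>0$, draw a circle of radius $x^s$ about one root from each class. These circles bound disjoint discs, each containing exactly $n$ roots of $G(x,\cdot)$. So $G(x,\eta)^{1/n}$ has a single-valued branch outside the discs, asymptotic to $\eta^{d/n}$. Apply Cauchy's formula on a large circle, and deform it to the union $\Gamma$ of the small circles. This gives
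$$R(x,y_i(x))=\frac1{2\pi\sqrt{-1}}\int_\Gamma\frac{G(x,\eta)^{1/n}}{\eta-y_i(x)}\,d\eta .$$
On $\Gamma$ we have $|G|=O(x^{\varphi(s)})$ and $|\eta-y_i(x)|\ge x^s/2$. The length of $\Gamma$ is $O(x^s)$. Therefore
$$R(x,y_i(x))=O(x^{\varphi(s)/n})\longrightarrow0.$$
By Lemma 7, $R$ vanishes on $C$. This is impossible, since $R\ne0$ and $\deg_yR<d$.

In general, write $G=\prod_KG_K$ with real irreducible factors monic in $y$. Let $\delta_K(V)$ be the part of the sum $\delta(V)$ contributed by the roots of $G_K$. If $V$ consists of roots of $G_K$, it is a cluster of $G_K$, and $\delta_K(V)\ge0$ by the first case. Otherwise choose $y_i\in V$ belonging to another component. Then $\delta_K(V)\ge\deg G_K(x,y_i)\ge0$ by Lemma 7. Sum over $K$. ∎

**Corollary 10.** *If* (a)–(c) *hold, then $G$ is weakly expressive and good.*

*Proof.* We first show, as in [FS, Proposition 7.16], that the critical set is finite. Suppose the real polynomial $Z=\gcd(G_x,G_y)$ is nonconstant. Then $G$ is constant on each component of $\{Z=0\}$, and these constants are nonzero because $G$ is squarefree. So $Z$ has no zeros on $C$. By Lemma 7, $G$ divides $Z-\mathrm{const}$, contradicting $\deg Z<d$.

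By (3), $e(C)=0$. Proposition 6 now shows that $\Lambda(G)=0$ and that $G$ is weakly expressive. In particular, no $\delta_k$ is zero. By Lemma 8 and Proposition 9, none is negative. So $G$ is good by Lemma 5. ∎

## 4. Proof of Theorem 1

We use three classical theorems.

**Abhyankar–Moh–Suzuki** [AM]. Over a field $k$ of characteristic zero, if $k[x,y]/(f)\cong k[t]$, then an automorphism of $k[x,y]$ takes $f$ to $x$.

**Lin–Zaidenberg** [LZ]. An irreducible curve in $\mathbb C^2$ homeomorphic to $\mathbb C$ is equivalent, under a polynomial automorphism, to a line or to $\{y^i=x^j\}$ with $i,j\ge2$ coprime.

**Suzuki–Zaidenberg** [Su, Z2]; see also [Gu]. Let $f\in\mathbb C[x,y]$ have irreducible general fibre, of Euler characteristic $\chi_0$. Put $J_t=\chi(f^{-1}(t))-\chi_0$. Then $J_t\ge0$ and $\sum_tJ_t=1-\chi_0$. If $J_t=0$, the reduced fibre over $t$ is smooth and irreducible.

In the last statement $f-t$ cannot be a proper power, since the general fibre is irreducible. So $J_t=0$ implies that $f-t$ is irreducible and that $t$ is not a critical value.

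We also recall that a real curve isomorphic to the affine line over $\mathbb C$ is isomorphic to it over $\mathbb R$, because its unique place at infinity is real.

### 4.1. Necessity

Let $G$ be weakly expressive and $L^\infty$-regular. By Lemma 5 and Proposition 6, $e(C)=0$. If all components are visible, (3) gives (a). Assume there is an invisible component. We show that $G$ is exceptional.

**Case 1: some invisible component $K$ is isomorphic to $\mathbb C$.**

Since $K$ has no real points, it is not real, so it is disjoint from its conjugate. Let $h$ be its equation, scaled so that one coefficient of top degree is $1$. The conjugate polynomial $\bar h$ has no zeros on $K$, so it is constant there. Hence $h$ divides $\bar h-\mathrm{const}$, and $\bar h-h$ is constant. Thus $h=f-c$ with $f$ real and $c\notin\mathbb R$.

By the Abhyankar–Moh–Suzuki theorem over $\mathbb C$, the curve $\{f=0\}$ is an affine line. By the same theorem over $\mathbb R$, we may assume $f=x$.

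Let $S$ be the set of non-real $\xi$ with $\{x=\xi\}\subset C$. Then $|S|\ge2$. Let $C_1$ be the union of the non-vertical components. Real vertical lines contribute $0$ to $e(C)$, and non-real ones contribute $-1$. So $C_1$ contributes $|S|$, and in particular it is nonempty.

The function $x$ maps $\tilde C_1$ to $\mathbb C\setminus S$, with some degree $n\ge1$. Therefore
$$\chi(\tilde C_1)=n(1-|S|)-\tau,\qquad \tau=\sum_{\xi\notin S}\big(n-\#x^{-1}(\xi)\big)\ge0 .$$
If $r$ is the number of noncompact components of $\tilde C_1(\mathbb R)$, we obtain
$$|S|=r+n(|S|-1)+\tau. \tag{5}$$

Suppose $n\ge2$. Then (5) forces $r=\tau=0$. So $\tilde C_1$ is an unramified covering of $\mathbb C\setminus S$, and $\tilde C_1(\mathbb R)$ is a covering of $\mathbb R$ with no noncompact component. It is therefore empty. A real vertical line in $C$ would meet $C_1$, and by (b) this would give a real point of $\tilde C_1$. So $C_{\mathbb R}=\varnothing$, a contradiction.

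Hence $n=1$, and $C_1=\{v(x)y=u(x)\}$ with $u,v$ real and coprime. Now $r\ge1$, so (5) gives $\tau=0$. This says that the set of roots of $v$ is exactly $S$. So $G$ is of type I.

**Case 2: no invisible component is isomorphic to $\mathbb C$.**

By (3) and (4), every $e_K$ is zero. Write $G=G_0H$ with real factors, where $C_0=\{G_0=0\}$ is the union of the visible components. Then $C_0$ satisfies (a)–(c). The curve $\{H=0\}$ is a nonempty disjoint union of copies of $\mathbb C^*$. It has no real points and is disjoint from $C_0$.

*Step 1: there are no regions.* Write $H=Q(f)$, where $Q$ is a polynomial in one variable and $f$ has irreducible general fibre. Such an $f$ is unique up to an affine substitution. Normalizing its constant term to $0$ and one coefficient to $1$ makes it real. By Lemma 7, $H$ is constant on the connected curve $C_0$. So $f$ takes a constant real value $c$ on $C_0$.

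Let $t_0$ be a root of $Q$. The fibre $f^{-1}(t_0)$ is a union of invisible components. So it has no real points, and its Euler characteristic is $0$. The Suzuki–Zaidenberg theorem gives
$$\sum_{t\ne t_0}J_t=1.$$

Suppose there is a region. Then $f$ has an extremum in it, with a value $c_1\ne c$, so $J_{c_1}\ge1$. Both $c$ and $c_1$ differ from $t_0$. Hence $J_c=0$, so $f-c$ is irreducible and is proportional to $G_0$. Then $G$ is a polynomial of degree at least two in $f$. It has a curve of critical points, a contradiction.

*Step 2: the visible components are affine lines.* By Step 1, $C_{\mathbb R}$ is a tree. So no component is trigonometric, and no polynomial component has two real parameter values with the same image. By (b), non-real parameter values are never identified. Thus every visible component is homeomorphic to $\mathbb C$.

Suppose one of them is singular. By the Lin–Zaidenberg theorem, it is $\{y^i=x^j\}$ in suitable complex coordinates. Parametrize an invisible component by Laurent polynomials $x(t),y(t)$. Disjointness gives $y(t)^i-x(t)^j=\gamma t^k$ with $\gamma\ne0$.

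Put $t=\sigma^{ij}$. Then $(x\sigma^{-ki},y\sigma^{-kj})$ lies on the curve $Y^i-X^j=\gamma$, which has positive genus. So this point does not depend on $\sigma$. It follows that $(x(t),y(t))$ is bounded at one end of $\mathbb C^*$. This is impossible for a closed embedding.

So all visible components are smooth. After a real automorphism, one of them is $L=\{x=0\}$.

*Step 3: the invisible components.* On each of them, $x$ is a nonconstant unit. So each has an injective parametrization with $x=t^k$, $k>0$, and with $y$ a Laurent polynomial in $t$. Put $x=\sigma^N$, where $N$ is a common multiple of these $k$. The roots of $H$ in $y$ become Laurent polynomials $\eta_1,\dots,\eta_n$ in $\sigma$. We have $n\ge2$, because $H$ has no real zeros.

The parametrizations are injective and the components are disjoint. So for $i\ne j$, the difference $\eta_i-\eta_j$ has no zeros on $\mathbb C^*$, and is a nonzero monomial. Three nonzero monomials with sum zero have the same exponent. Hence all these differences have the same exponent $M$, and
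$$\eta_i=\eta+\gamma_i\sigma^M,\qquad\text{where }\eta=\tfrac1n\textstyle\sum_j\eta_j\in\mathbb R[x,x^{-1}].$$

Subtract the polynomial part of $\eta$ from $y$. Then either $\eta=0$, in which case we put $l=0$ and $q=0$, or $\eta=-q(x)/x^l$ with $l\ge1$, $\deg q<l$ and $q(0)\ne0$. Put $w=x^ly+q(x)$. Write $l+M/N=-\alpha/\beta$ in lowest terms, with $\beta\ge1$. Every invisible component is then one of the irreducible curves
$$K_c=\{x\ne0,\ x^\alpha w^\beta=c\}.$$

Since $\alpha$ or $\beta$ is odd, $K_c$ has real points whenever $c$ is real. So only non-real $c$ occur, and they occur in conjugate pairs. If $l=0$ then $\alpha>0$, since otherwise $K_c$ is not closed in $\mathbb C^2$. The reduced equation of $K_c$ is
$$h_c=x^{\max(0,-\alpha)}(x^\alpha w^\beta-c),$$
which restricts to a nonzero constant on $L$. If $C_0=L$, then $G$ is of type II.

*Step 4: the other visible components.* Suppose $C_0\ne L$. By connectedness, some other visible component meets $L$. Let $L'$ be any such component. On $L'\cong\mathbb C$, the function $x$ is nonconstant and has a zero. Each factor $h_c$ of $H$ has no zeros on $L'$, so it is constant there.

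- If $\alpha<0$, then $h_c-h_{\bar c}=(\bar c-c)x^{-\alpha}$ is constant on $L'$, which is impossible.
- If $\alpha>0$, then $x^\alpha w^\beta$ is constant on $L'$, hence zero. So $w=0$ on $L'$. Evaluating at $x=0$ gives $l=0$, and $L'=\{y=0\}$.
- If $\alpha=0$, then $x^ly=q(0)-q(x)$ on $L'$. Compare orders at a zero of $x$, using $\deg q<l$. This shows that $q$ is constant and $L'=\{y=0\}$. Then $h_c=x^ly-(c-q(0))$.

Thus $L'=\{y=0\}$. After renaming, $H=p(x^\alpha y^\beta)$ with $\alpha,\beta\ge1$ coprime. Any further visible component would miss $L$. It would then be a vertical line, and would meet $\{H=0\}$. So $G=xy\,p(x^\alpha y^\beta)$ up to a scalar. Since the critical set is finite, $\alpha\ne\beta$. This is type III.

### 4.2. Sufficiency

Corollary 10 covers the curves satisfying (a)–(c). To finish both parts of Theorem 1, we show that exceptional polynomials are expressive and $L^\infty$-regular, but not good.

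In type I, $C$ consists of the graph of $u/v$, real vertical lines crossing it transversally, and one disjoint vertical line for each pole. In types II and III, $C$ is a line or a pair of crossing lines, together with disjoint curves $K_c\cong\mathbb C^*$ without real points. In all cases $C$ is nodal, (b) and (c) hold, $\rho=0$ and $\chi(C)=1$.

There are no critical points outside $C$. In type I this is because $G_y=pv$ vanishes only on $C$. In types II and III, use the coordinates $(x,w)$ on $\{x\ne0\}$, with $w=y$ in type III. Then $G$ is quasihomogeneous of nonzero weight for the weights $(\beta,-\alpha)$, and Euler's identity gives the claim. So $G$ is expressive, and $\Lambda(G)=0$ by (2).

Finally, let $C^1=\{G=1\}$. By (2),
$$\Lambda(G-1)=1-\chi(C^1)-\mu.$$
In type I, $\chi(C^1)=1-\deg p$ and $\mu$ is the number of real roots of $p$. So $\Lambda(G-1)>0$.

In types II and III we have $\mu\le1$. The function $x^\alpha w^\beta$ has finite fibres on the smooth curve $C^1$, and it omits the $m\ge2$ roots of $p$. So no component of $C^1$ is isomorphic to $\mathbb C$ or $\mathbb C^*$, and $\chi(C^1)<0$. Again $\Lambda(G-1)>0$. Thus $G$ is not good. ∎

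Normal forms of this kind are familiar from Zaidenberg's work on complex curves of Euler characteristic one [Z1].

## 5. The degree bound and recognition

*Proof of Theorem 2.* Choose real polynomial coordinates in which $d=\deg G$ is minimal and $G$ is monic in $y$ of degree $d$. We may assume $d\ge2$. By Corollary 10 and Lemmas 5 and 8,
$$\mu+d-1=\sum_V(k(V)-1)\,\delta(V),\qquad\text{with every }\delta(V)>0. \tag{6}$$

We need one observation. Let $V$ be a monodromy-invariant cluster of radius $s=a/b$, in lowest terms, and let $\eta$ be the mean of its roots. For $y_i\in V$, the coefficients of $x^s$ in $y_i-\eta$ take exactly $k(V)$ values. By monodromy, their multiset is invariant under multiplication by $b$-th roots of unity. Hence $k(V)\ge\max(2,hb)$, where $h\ge1$ is the number of nonzero orbits.

We distinguish four cases, according to the points of $\hat C\cap L^\infty$.

*At least three points.* The cluster of all roots has $k\ge3$ and $\delta=d$. So (6) gives $\mu\ge d+1$.

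*Two real points.* By (a), each component passes through exactly one of them. So $C$ is a union of two curves, of degrees $d_1+d_2=d$, with no common point at infinity. At each common point, the Milnor number of $C$ is at least their intersection number. Hence $\mu\ge d_1d_2\ge d-1$.

*Two conjugate points.* The cluster of all roots contributes $d$ to (6). If $d=2$, then $\mu=1$ and we are done. Otherwise, the $d/2$ roots tending to one of the two points form an invariant cluster $V$, of radius $s=a/b<1$. Its value $\delta(V)=\frac d2(1+s)$ is positive, so it is at least $d/(2b)$. Also $k(V)-1\ge b/2$. So $V$ and its conjugate each contribute at least $d/4$. Thus $\mu-1\ge d/2$.

*One point.* After a real affine change, the top form of $G$ is $y^d$ and the roots have mean zero. The cluster $V$ of all roots has radius $s=a/b<1$, and $\delta(V)=ds>0$. So $1\le a<b$. If $a\ge2$ or $h\ge2$, then
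$$\mu+d-1\ge(hb-1)\frac ab\,d\ge\frac43d,$$
and hence $d\le3(\mu-1)$.

It remains to exclude $a=h=1$. Give $x$ weight $b$ and $y$ weight $1$. The part of $G$ of highest weight is then $y^i(y^b-cx)^j$. It has weight $d$, with $j\ge1$ and $c\in\mathbb R\setminus\{0\}$. The substitution $x\mapsto x+y^b/c$ preserves weights and removes the monomial $y^d$. Every other monomial of weight at most $d$ has degree less than $d$. This contradicts minimality. ∎

*Proof of Theorem 3.* For an expressive curve with $\nu$ nodes, $\mu=\nu+\rho$. Euler's formula gives $\rho\le\nu+1$. So the degree bound follows from Theorems 1 and 2.

*Hardness.* A simple arrangement of pairwise crossing pseudolines is regular-expressive if and only if it is stretchable [FS, Proposition 15.7]. Stretchability of such arrangements is $\exists\mathbb R$-complete [Mn, Sh].

*Membership.* We use two known facts. A problem lies in $\exists\mathbb R$ if and only if it has real witnesses verifiable in polynomial time on a real RAM [EHM]. Existential or universal real sentences in a bounded number of variables can be decided with a number of arithmetic operations and comparisons polynomial in the number and degrees of the polynomials [R].

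The given divide has at most $\nu+1$ branches. For each branch, the witness specifies a real polynomial map to the plane, of degree at most $6\nu+2$. Its domain is the affine line for an interval, and the conic $X^2+Y^2=1$ for a circle. The witness also specifies $\nu$ disjoint pairs of real points of these domains. We verify that:

- the complexified maps are immersions;
- two distinct complex points have the same image exactly when they form one of the given pairs;
- the two tangent vectors at each pair have independent images.

For each pair of branches, these are universal sentences in at most eight real variables. They guarantee that the image is a curve satisfying (a), whose only singularities are $\nu$ hyperbolic nodes.

The order of the marked points along the domains, and the orientations of the pairs of tangent vectors, determine the graph and its rotation system. If there is an interval branch, the outer face is the one containing the ends. Otherwise the witness includes a parameter at which $x$ is maximal on the real curve. This is checked in the same way, and the outer face lies on the side of larger $x$ at that point.

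Finally, we check that these data agree with the given divide, which also ensures (c). By Theorem 1 and the degree bound, a witness exists exactly when the divide is regular-expressive. ∎

The divide of an exceptional curve is that of a line crossed by finitely many parallel lines. So by Theorem 1, the regular-expressive divides are exactly the divides of all $L^\infty$-regular expressive curves, whether or not their components are real.

## 6. Proof of Theorem 4

Let $D$ be a connected divide with $\nu$ nodes and $\iota$ interval branches. In polar coordinates, put
$$T=r^{\iota+2}\cos\iota\theta=(x^2+y^2)\operatorname{Re}(x+\sqrt{-1}\,y)^\iota .$$
Place $D$ in $\mathbb R^2$, and extend its ends, so that it coincides with $\{T=0\}$ for $r>1/2$.

**Step 1: a smooth model.** We construct a smooth function $f$ with zero set $D$, equal to $T$ for $r\ge1$. Its critical points will be nondegenerate saddles at the nodes and one nondegenerate extremum in each region. Functions of this kind were used by A'Campo [A].

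Give the components of $\mathbb R^2\setminus D$ checkerboard signs, agreeing with the sign of $T$ at infinity. Glue local equations of $D$ with these signs by a partition of unity. This gives a function $f$ with zero set $D$, equal to $T$ for $r\ge1$. Its only critical points on $D$ are nondegenerate saddles at the nodes. The other critical points satisfy $\varepsilon<|f|<M$, for some small $\varepsilon>0$ and some $M>\max_{r\le1}|f|$.

Let $\Omega$ be a component of $\mathbb R^2\setminus D$. Since $D$ is connected, for small $\varepsilon$ the set $\Omega\cap\{|f|=\varepsilon\}$ is a single curve running along the boundary of $\Omega$. So the critical points in $\Omega$ lie inside a compact piece $Q$ of one of three kinds.

- If $\Omega$ is bounded, $Q=\Omega\cap\{|f|\ge\varepsilon\}$ is a disc.
- If $\Omega$ is unbounded and $\iota=0$, then $Q=\Omega\cap\{\varepsilon\le|f|\le M\}$ is an annulus.
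- Otherwise $\Omega$ contains exactly one sector at infinity, and $\Omega\cap\{\varepsilon\le|f|\le M\}$ is a strip. Cutting off its two ends along a large circle leaves a rectangle $Q$.

The corresponding models are the function $\varepsilon(2-|z|^2)$ on the unit disc, and the height functions on $S^1\times[\varepsilon,M]$ and $[0,1]\times[\varepsilon,M]$. Near $\partial Q$, the function $|f|$ is the pullback of the model by an orientation-preserving diffeomorphism between neighbourhoods of the boundaries. By uniqueness of collars and connectedness of $\mathrm{Diff}^+(S^1)$, the germ of this diffeomorphism extends to $Q$.

Replace $|f|$ on each $Q$ by the pullback of the model. The new $f$ has the required critical points, and equals $T$ outside a compact set. Since $T$ is homogeneous, replacing $f$ by $\lambda^{-\iota-2}f(\lambda x,\lambda y)$ with $\lambda$ large makes $f=T$ for $r\ge1$.

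**Step 2: a polynomial with the right real critical points.** Let $W_n$ be the space of real polynomials of degree at most $n$ whose 1-jets vanish at the nodes. Fix a linear operator interpolating 1-jets at the nodes by polynomials. For a polynomial $h$, let $h^\circ$ be $h$ minus the interpolant of its jets.

By Weierstrass approximation, there is a polynomial $g=g^\circ$ as close to $f$ as we wish in $C^2(\{r\le3\})$. Put
$$G_N=g+\big((r/2)^{2N}T\big)^\circ=g_N+(r/2)^{2N}T .$$
As $N\to\infty$, the term $(r/2)^{2N}T$ tends to $0$ in $C^2(\{r\le1\})$. Hence $g_N\to g$ within a fixed finite-dimensional space.

Consider the following condition on a function $h$. It is preserved under sums.
$$\begin{aligned}
&h\cos\iota\theta>0\ \text{ and }\ h_r\cos\iota\theta>0&&\text{where }|\cos\iota\theta|\ge\tfrac12,\\
&h_\theta\sin\iota\theta<0&&\text{where }|\cos\iota\theta|\le\tfrac12 .
\end{aligned}\tag{7}$$
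It holds for $T$. So it holds for $g_N$ on $1\le r\le3$, if $g$ is close enough to $f$ and $N$ is large.

It also holds for $h=(r/2)^{2N}T$. For this $h$, each of $|h|$, $|rh_r|$, $|h_\theta|$ is at least $\frac12r^{\iota+2}(r/2)^{2N}$ on the relevant set. For large $N$, this dominates the corresponding quantities for $g_N$ on all of $r\ge3$.

So $G_N$ satisfies (7) for $r\ge1$, and the three quantities are bounded below on the relevant sets by a positive multiple of $r^n$, where $n=2N+\iota+2$. Therefore every $G\in W_n$ sufficiently close to $G_N$ satisfies (7) for $r\ge1$. Such a $G$ has no real critical points with $r\ge1$. Its real zeros there form $2\iota$ arcs transversal to the circles $r=\mathrm{const}$.

On the unit disc, $G$ is $C^2$-close to $f$ and has zero 1-jets at the nodes. So for $0\le t\le1$, the critical points of $(1-t)f+tG$ there are nondegenerate saddles at the nodes and one nondegenerate extremum near each extremum of $f$. The zero sets form an isotopy of divides. Thus $G$ has divide $D$, and its real critical points are exactly those required for expressivity.

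**Step 3: irreducibility.** For large $n$, the linear system $W_n\otimes\mathbb C$ has no base points in $\mathbb P^2$ other than the nodes. By Bertini's theorem, we can choose $G$ in Step 2 so that $\hat C$ is smooth away from the nodes and transversal to $L^\infty$. The top form of $G$ is then squarefree, so the complex critical set is finite.

A reducible nodal curve of degree $n$ has at least $n-1$ nodes. So for $n>\nu+1$, the curve $C$ is irreducible, of genus $\binom{n-1}2-\nu$.

**Step 4: removing the non-real critical points.** After a general real linear change, every non-real critical point has a non-real $x$-coordinate. We may also assume that $y^n$ occurs in $G$ and that $y^{n-1}$ occurs in $G_x$.

Let $\Xi$ be the set of $x$-coordinates of the non-real critical points, and put $b(x)=\prod_{\xi\in\Xi}(x-\xi)$. This is a real polynomial without real roots. Choose $y_0\in\mathbb R$ such that $G(\xi,y_0)\ne0$ and $G_x(\xi,y_0)\ne0$ for all $\xi\in\Xi$. Define
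$$\widetilde G(x,y)=G\big(x,\;y_0+b(x)^2y\big).$$

The substitution, an affine modification of the plane, is a diffeomorphism of $\mathbb R^2$ and an automorphism of $\{b\ne0\}\subset\mathbb C^2$. On each remaining line $x=\xi$,
$$\widetilde G=G(\xi,y_0)\ne0,\qquad \widetilde G_x=G_x(\xi,y_0)\ne0 .$$
So the complex critical points of $\widetilde G$ correspond exactly to the real critical points of $G$, with the same local types. Hence $\widetilde G$ is expressive, with divide $D$.

The curve $\{\widetilde G=0\}$ is isomorphic to $C\cap\{b\ne0\}$. It is therefore irreducible, of genus $\binom{n-1}2-\nu$, and $n$ can be arbitrarily large. ∎
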